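\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\epsilon}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\Sec}[1]{\par\vskip.3in\noindent{\Large #1}\par\nopagebreak\medskip}
\newcommand{\Head}[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title[RICHBERG APPROXIMATION AND COMPARISON]
{RICHBERG APPROXIMATION AND\\ THE COMPARISON PRINCIPLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\begin{quote}
Harvey, Lawson and Pli\'s reduced Richberg approximation for a convex subequation $F\subset J^2(X)$ to the existence of local smooth approximators. This note constructs the approximators, and replaces convexity by a weaker ``tangential'' convexity which every uniformly elliptic equation satisfies. For such $F$ the main theorem says that Richberg approximation is equivalent to a local form of comparison. Hence it holds whenever $F$ is also locally affinely jet-equivalent to a constant coefficient subequation. For equations on the eigenvalues of the real, complex or quaternionic hessian, tangential convexity is shown to be necessary as well as sufficient. Applications include calibrated geometries, non-convex Isaacs equations, and the regularization of quaternionic plurisubharmonic functions on compact manifolds.
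\end{quote}

\bigskip
\centerline{\bf Table of Contents}
\medskip

\hskip.6in 1. Introduction.

\hskip.6in 2. The Proof of the Approximation Theorem.

\hskip.6in 3. Verifying the Contact Hypothesis.

\hskip.6in 4. Rounding the Maximum of Two Functions.

\hskip.6in 5. Eigenvalue Subequations -- A Complete Answer.

\hskip.6in 6. An Example -- Failure for a Linear Subequation.

\Sec{1. Introduction.}

The purpose of this paper is to decide when a continuous strict subsolution of a second order equation can be approximated by smooth strict subsolutions. The model is Richberg's theorem [22] for plurisubharmonic functions. Further cases were treated in [10], [21] and [24]. Harvey, Lawson and Pli\'s [13, Thm.~1.2] proved a local to global theorem for convex subequations, assuming that suitable smooth approximators exist locally. They verified this assumption for constant coefficients, and for equations whose Dirichlet problem has smooth solutions on small balls. Here neither regularity theory nor convexity will be needed.

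We use the language of [11]. A {\bf subequation} on a manifold $X$ is a closed set $F\subset J^2(X)$ with two properties. Writing jets in coordinates as $(r,p,A)$, it is preserved by adding $(-a,0,P)$ with $a\ge0$ and $P\geq 0$ (negativity and positivity). Also, each fibre $F_x$ is the closure of its interior, and that interior equals $(\Int F)_x$. Note that $\Int F$ inherits positivity and negativity. We call $F$ {\bf convex} if its fibres are convex, {\bf reduced} if it does not involve $r$, and {\bf nowhere vacuous} if for each $x$ and $r$ some jet $(r,p,A)$ lies outside $F_x$.

An upper semicontinuous $u:X\to[-\infty,\infty)$ is {\bf $F$-subharmonic} if $J^2_x\vf\in F$ whenever a $C^2$ function $\vf$ touches $u$ from above at $x$. It is {\bf strict} if each point has a coordinate neighborhood and a constant $c>0$ such that, on this neighborhood, $F_x$ contains the closed ball of radius $c$ about each such test jet (cf.\ [11, \S7] and [13, (1.1)]). A smooth function is strict exactly when its jets lie in $\Int F$. Strictness survives finite maxima, subtraction of positive constants and, locally, $C^2$-small perturbations.

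As in [13], {\bf Richberg approximation holds} for $u\in C(X)$ if for every positive $h\in C(X)$ there is a strict $w\in C^\infty(X)$ with
$$
u\ <\ w\ <\ u+h .
$$

Our substitute for convexity is the following. For a covector $\nu$, the jet $(0,0,\nu\otimes\nu)$ does not depend on coordinates, and we denote it by $\nu\otimes\nu$.

\Head{Definition 1.1} The subequation $F$ is {\bf tangentially convex} if, whenever $J_0=(r,p_0,A_0)$ and $J_1=(r,p_1,A_1)$ in $(\Int F)_x$ have the same value $r$ and $\nu\equiv p_1-p_0\neq0$, for each $t\in(0,1)$ there exists $s\geq0$ with
$$
(1-t)J_0+tJ_1+s\,\nu\otimes\nu\ \in\ \Int F. \eqno{(1.1)}
$$

Convex subequations satisfy (1.1) with $s=0$. Uniformly elliptic ones satisfy it with $s$ large. The name is explained in Note 4.1.

Our substitute for local approximation involves no smooth approximators. A lower semicontinuous $v$ is {\bf $F$-superharmonic at $x$} if no $C^2$ function touching $v$ from below at $x$ has its jet at $x$ in $\Int F$.

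\Head{Definition 1.2} A real-valued upper semicontinuous function $u$ has a {\bf contact} at $x_0$ if there are $\delta>0$ and a real-valued lower semicontinuous $v$, defined near $x_0$, such that
\smallskip

(A) \ $v\geq u$ and $v(x_0)=u(x_0)$, and

(B) \ $v$ is $F$-superharmonic at each $x$ where $v(x)<u(x_0)+\delta$.
\smallskip

\noindent If there is no such point $x_0$, then $u$ is {\bf contact-free}.

\Head{THEOREM 1.3} {\sl Let $F$ be a tangentially convex subequation on $X$.

{\rm (a)} Richberg approximation holds for every contact-free $u\in C(X)$.

{\rm (b)} The following are equivalent.

\begin{itemize}
\item[\rm (i)] Richberg approximation holds for every continuous strict function on every open subset of $X$.
\item[\rm (ii)] Every such function is contact-free.
\end{itemize}

\noindent If $F$ is nowhere vacuous, they are also equivalent to comparison:

\begin{itemize}
\item[\rm (iii)] If $\Omega\subset\subset X$ is open, $u\in C(\overline\Omega)$ is strict on $\Omega$, and $v:\overline\Omega\to\R$ is lower semicontinuous and $F$-superharmonic on $\Omega$, then $u\le v$ on $\partial\Omega$ implies $u\leq v$ on $\Omega$.
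\end{itemize}}

The local hypothesis of [13, Thm.~1.2] makes $u$ contact-free, provided that $F$ is nowhere vacuous or that the local approximators obey the maximum principle (Lemma 3.2). The latter property is used in the last step of the proof in [13]. Thus Part (a) weakens both hypotheses of that theorem. Some local hypothesis is unavoidable, since (i) can fail even for a linear subequation (Section 6).

For the usual geometric equations the local hypothesis is automatic. Following [11] and [12, App.~A], $F$ is {\bf locally affinely jet-equivalent to a constant coefficient subequation} if, in coordinates near each point, $F_x=\Phi_x^{-1}({\bf F})$ for a constant coefficient subequation ${\bf F}$, where
$$
\Phi_x(r,p,A)\ =\ \bigl(r,\ k(x)p,\ Q(x)AQ(x)^t+L_x(p)\bigr)+J(x). \eqno{(1.2)}
$$
Here $k$ and $Q$ are invertible matrices, $L_x$ is linear, these three are Lipschitz in $x$, and $J(x)$ is a continuous field of jets.

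\Head{THEOREM 1.4. (Unconditional Approximation)} {\sl Suppose $F$ is tangentially convex and locally affinely jet-equivalent to a constant coefficient subequation. Then Richberg approximation holds for every continuous strict function on $X$.

More generally, let $u$ be strict, locally bounded, and continuous outside a compact set. Then for each $f\in C(X)$ with $f>u$ there is a strict $w\in C^\infty(X)$ with $u<w<f$.}

\Head{THEOREM 1.5. (Decreasing Approximation)} {\sl Let $F$ be reduced, convex, and locally affinely jet-equivalent to a constant coefficient subequation. Assume that either

{\rm (a)} $X$ is compact and carries a smooth strict function, or

{\rm (b)} $F$ is a cone and $X$ carries a smooth strict exhaustion function.

\noindent Then every $F$-subharmonic function on $X$ is the pointwise limit of a decreasing sequence of smooth strict functions.}
\medskip

Case (a) was known for $\omega$-plurisubharmonic functions [6], [1], and for complex hessian equations [18], [15]. Case (b) was proved in [12] for almost complex manifolds and for hessian equations on K\"ahler manifolds. A global assumption on $X$ is needed, by an example of Forn\ae ss [8].

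For equations on eigenvalues, Definition 1.1 is exactly the right condition. Let $\K=\R$, ${\mathbb C}$ or ${\mathbb H}$. Let $X$ be a riemannian manifold whose tangent bundle is a $\K$-vector bundle of rank $n\geq2$, with unit scalars acting isometrically. No integrability is assumed. The hermitian part $A_\K$ of a quadratic form $A$ is its average over the unit scalars. Fix a continuous hermitian form $\omega$, possibly zero, and set
$$
H(u)\ \equiv\ \omega+(\Hess u)_\K ,
$$
with eigenvalues $\la_1\le\dots\le\la_n$. Let $\Gamma\subset\R^n$ be a non-empty, proper, open, symmetric set with $\Gamma+[0,\infty)^n\subset\Gamma$. Define the subequation $F_\Gamma$ by $\la(H(u))\in\overline\Gamma$, and put
$$
\Gamma_\infty\ \equiv\ \{\mu\in\R^{n-1}:(\mu,T)\in\Gamma\text{ for some }T\}.
$$

\Head{THEOREM 1.6. (Eigenvalue Subequations)} {\sl The following are equivalent.
\begin{itemize}
\item[\rm (i)] $\Gamma_\infty$ is convex.
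\item[\rm (ii)] $F_\Gamma$ is tangentially convex.
\item[\rm (iii)] Richberg approximation holds for every continuous strict function on every open subset of $X$.
\end{itemize}
If they fail, then near each $x_0\in X$ there are two smooth strict functions whose maximum is not a uniform limit of $C^2$ $F_\Gamma$-subharmonic functions on any neighborhood of $x_0$.}
\medskip

Outside this class we do not claim that tangential convexity is necessary.

\Head{Example 1.7. (Calibrated Geometries)} Let $X$ have a $G$-structure, $G\subset {\rm O}(N)$, and fix a closed $G$-invariant set of $p$-planes in $\R^N$. Require $\Hess u$ to have non-negative trace on each of the corresponding tangent planes. This is a reduced convex cone subequation, and a local $G$-frame puts it in the form (1.2). So Theorems 1.4 and 1.5(b) apply to Lagrangian, special Lagrangian, associative, coassociative and Cayley plurisubharmonic functions on curved manifolds. The flat case of Richberg approximation is in [13, Thm.~1.4].

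\Head{Example 1.8. (Quaternionic Plurisubharmonics)} Let $(X,\Omega)$ be a compact locally flat HKT manifold. Gentili, Trusiani and Vezzoni [9] note that they know of no analogue of the K\"ahler regularization theorem for $\Omega$-quaternionic plurisubharmonic functions. They approximate bounded ones at the cost of replacing $\Omega$ by a multiple. In a quaternionic chart, $F\equiv\{\Omega+\partial\partial_Ju\ge0\}$ is a translate of a reduced convex constant coefficient subequation, and the function $0$ is strict. Each $\Omega$-quaternionic plurisubharmonic function is $F$-subharmonic, as one sees by restricting a test function to quaternionic lines. By Theorem 1.5(a) it is a decreasing limit of smooth functions $w_j$ with $\Omega+\partial\partial_Jw_j>0$.

\Head{Example 1.9. (Non-convex Elliptic Equations)} Suppose that $J+s\,\nu\otimes\nu\in\Int F$ for large $s$, for every jet $J$ and every $\nu\ne0$. Then $F$ is tangentially convex. This covers the minimal surface equation and every uniformly elliptic Isaacs equation. It also covers every $F$ containing $\{\tr A\geq0\}$, such as the $n$-convexity of [13, Prop.~5.1].

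In particular, let $E$ be any uniformly elliptic operator on symmetric matrices. Applying Theorem 1.4 to $u+\e|x|^2$ shows that {\sl every continuous viscosity solution $u$ of $E(D^2u)\geq0$ is a locally uniform limit of $C^\infty$ functions with $E(D^2w)>0$}. This holds although solutions of $E(D^2u)=0$ can be singular [20].

\Head{Example 1.10. (Special Lagrangian Phases and Branches)} Take $\Gamma=\{\sum\arctan\la_i>\theta\}$ with $|\theta|<n\pi/2$. Then Richberg approximation holds if and only if
$$
|\theta|\ \geq\ (n-2)\pi/2 .
$$
For the branch $\Gamma=\{\la_k>0\}$ it holds if and only if $k=1$ or $k=n$. (See Note 5.2.) For complex branches this dichotomy goes back to Diederich and Forn\ae ss [7].

\Head{Remark 1.11. (Origins of the Method)} We run Perron's method over smooth strict subsolutions only. The bump construction is Ishii's ([14], [3, \S4]). The idea of deriving approximation from an envelope of regular functions and a uniqueness theorem goes back at least to Bungart [2], who obtained {\sl piecewise} smooth approximation of $q$-plurisubharmonic functions. S\l odkowski [23] proved piecewise smooth approximation for translation invariant classes on $\R^N$, and gave a counterexample to smooth approximation. That the large hessian of a rounded corner can make up for non-convexity is the mechanism behind [7].

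Two results of Krylov are also close. For convex (Bellman) equations with regular coefficients, smooth approximate subsolutions can be produced by shaking the coefficients [16]. For uniformly elliptic Isaacs equations, [17] approximates solutions by sub- and supersolutions of class $C^{1,1}_{\rm loc}$.

\Sec{2. The Proof of the Approximation Theorem.}

In this section $F$ is tangentially convex. Fix a ``floor'' $b\in C(X)$. Call a smooth function $v$ {\bf admissible} if $J^2_xv\in\Int F$ at every point where $v(x)\geq b(x)$. Equivalently, its jets lie in the open set
$$
G\ \equiv\ \Int F\ \cup\ \{r<b(x)\}. \eqno{(2.1)}
$$
This set satisfies positivity and negativity. It also satisfies Definition 1.1 in place of $\Int F$, because all the jets in (1.1) have the same value $r$. The floor guarantees a supply of admissible functions, since any smooth $v<b$ is one.

Tangential convexity enters only through the next lemma, whose proof is given in Section 4.

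\Head{Lemma 2.1} {\sl Let $v$ be admissible on $X$ and $\vf$ admissible on an open set $Y$. Suppose $K\equiv\{x\in Y:\vf(x)\geq v(x)\}$ is compact. Then for each $\e>0$ there is an admissible $w$ on $X$ with $w=v$ outside $K$ and}
$$
\max\{v,\vf-\e\}\ \le\ w\ \le\ \max\{v,\vf\}\qquad\text{on }Y.
$$

\Head{Lemma 2.2} {\sl Let $v_0,v_1$ be admissible on $X$, and suppose $\{v_1\geq b\}\subset Z\subset Y$ with $Z$ compact and $Y$ open. For each $\e>0$ there is an admissible $w$ with}
$$
v_0\le w\le\max\{v_0,v_1\}\ \text{ on }X,\qquad w\geq v_1-\e\ \text{ on }Z,\qquad w=v_0\ \text{ outside }Y.
$$

\Head{Proof} Take $\zeta\in C^\infty_{\rm cpt}(Y)$ with $0\le\zeta\le1$ and $\zeta=1$ near $Z$. Set
$$
\vf\ \equiv\ v_1-(1-\zeta)\bigl(1+(v_1-v_0)^2\bigr).
$$
Near $Z$ we have $\vf=v_1$, and off $Z$ we have $\vf\le v_1<b$. Hence $\vf$ is admissible. Since $\vf<v_0$ outside $\supp\zeta$, Lemma 2.1 applies to $v_0$ and $\vf$.\done

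Now choose a ``ceiling'' $g\in C(X)$ with $g\geq b$, and with $g=b$ outside a compact set. Define
$$
\cS\equiv\{v\text{ admissible on }X: v<g\}\qquad\text{and}\qquad U\equiv\sup_{v\in\cS}v. \eqno{(2.2)}
$$

\Head{Lemma 2.3} {\sl

{\rm (1)} $U$ is lower semicontinuous and $b\le U\le g$.

{\rm (2)} If $Z$ is compact and $a:Z\to\R$ is upper semicontinuous with $a<U$, then some $v\in\cS$ satisfies $v>a$ on $Z$.

{\rm (3)} $U$ is $F$-superharmonic at every point where $U<g$.}

\Head{Proof} Part (1) holds because $\cS$ contains all smooth functions less than $b$.

For (2), compactness gives $v_1,\dots,v_m\in\cS$ and $\e>0$ with $\max_iv_i>a+\e$ on $Z$. Each set $\{v_i\ge b\}$ is closed and lies in $\{g>b\}$, so it is compact. Starting from $v_1$, adjoin $v_2,\dots,v_m$ one at a time by Lemma 2.2, using the compact sets $Z\cup\{v_i\geq b\}$ and $Y=X$. The result $v$ is admissible. It satisfies $v\le\max_iv_i<g$ on $X$, and $v\geq\max_iv_i-\e>a$ on $Z$.

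For (3), suppose that $U(x_0)<g(x_0)$ and that $\vf$ touches $U$ from below at $x_0$ with $J^2_{x_0}\vf\in\Int F$. Take coordinates centered at $x_0$. Replace $\vf$ by its second order Taylor polynomial minus $2\kappa|x|^2$, with $\kappa>0$ small. Then $\vf$ is smooth, its jet at $0$ is still in $\Int F$, and
$$
\vf(0)=U(0),\qquad \vf\le U-\kappa|x|^2\ \text{ near }0 .
$$
Choose a small ball $B=\{|x|<R\}$, and then $0<\gamma<\kappa R^2$, so that on $\overline B$ the function $\vf+\gamma$ is less than $g$ and has its jets in $\Int F$. On $\partial B$ we have $\vf+\gamma<U$. By (2) some $v\in\cS$ exceeds $\vf+\gamma$ there, so $\{x\in B:\vf+\gamma\geq v\}$ is compact. Lemma 2.1 with $\e=\gamma/2$ now yields $w\in\cS$ with $w(0)\geq U(0)+\gamma/2$. This contradicts (2.2).\done

Theorem 1.3(a) is the case $C=\emptyset$, $f=u+h$ of the following result.

\Head{THEOREM 2.4} {\sl Let $u:X\to\R$ be upper semicontinuous, locally bounded, and continuous outside a compact set $C$. Assume $u$ is contact-free. If $C\neq\emptyset$, assume also that $u-m$ is contact-free for every constant $m>0$. Then for each continuous $f>u$ there is a strict $w\in C^\infty(X)$ with $u<w<f$.}

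\Head{Proof} Let $C'$ be a compact neighborhood of $C$, empty if $C$ is empty. Choose a continuous floor with
$$
b\le u\ \text{ on }X\qquad\text{and}\qquad b=u\ \text{ outside }C'.
$$
For instance, if $C\ne\emptyset$ take $b=(1-\zeta_0)u+\zeta_0\inf_{C'}u$, where $\zeta_0$ is a cut-off function supported in $C'$ and equal to $1$ near $C$.

First we build local approximators. Let $Z$ be a compact set which either is disjoint from $C'$ or contains $C'$, and let $Y\supset Z$ be open. We claim there is an admissible $v$ on $X$ such that
$$
v<f\ \text{ on }X,\qquad v>u\ \text{ on }Z,\qquad \{v\geq b\}\text{ is a compact subset of }Y. \eqno{(2.3)}
$$
Take $\zeta\in C_{\rm cpt}(Y)$ with $0\le\zeta\le1$ and $\zeta=1$ on $Z$. Form the envelope $U$ with ceiling $g\equiv b+\zeta(f-b)\le f$. Every $v\in\cS$ has $\{v\ge b\}\subset\supp\zeta$. So by Lemma 2.3(2) it suffices to prove that $u<U$ on $Z$.

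Suppose instead that $u-U$ has a maximum $m\geq0$ over $Z$, attained at $x_0$. Outside $C'$ we have $u=b\le U$. If $Z\cap C'=\emptyset$, it follows that $m=0$ and $U\ge u$ near $x_0$. Otherwise $Z\supset C'\ne\emptyset$, and $U\geq u-m$ on all of $X$. In both cases
$$
U(x_0)\ =\ u(x_0)-m\ <\ f(x_0)\ =\ g(x_0).
$$
Pick $\delta>0$ with $g>U(x_0)+\delta$ near $x_0$. By Lemma 2.3(3), $U$ and $\delta$ provide a contact for $u-m$ at $x_0$. This contradiction proves (2.3).

Next we patch. Cover $X$ by compact sets $Z_1,Z_2,\dots$ with a locally finite family of open neighborhoods $Y_1,Y_2,\dots$. We can arrange that $Z_1$ is a neighborhood of $C'$. After removing $\Int Z_1$ from the other $Z_k$, they miss $C'$. Let $v_k$ satisfy (2.3) for $(Z_k,Y_k)$, and note that $Z_k\subset\{v_k\geq b\}$.

Start with any smooth $w_0<b$. Given $w_{k-1}$, apply Lemma 2.2 to $w_{k-1}$ and $v_k$, with the sets $\{v_k\ge b\}\subset Y_k$ and with $\e<\min_{Z_k}(v_k-u)$. This gives an admissible $w_k$ such that
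$$
w_{k-1}\le w_k<f,\qquad w_k>u\ \text{ on }Z_k,\qquad w_k=w_{k-1}\ \text{ outside }Y_k.
$$
Locally the sequence is eventually constant. Its limit $w$ is therefore smooth and admissible, and $u<w<f$. Since $w>b$ everywhere, $w$ is strict.\done

\Sec{3. Verifying the Contact Hypothesis.}

This section contains the proofs of Theorems 1.3(b), 1.4 and 1.5. We first relate contacts to comparison and to the hypothesis of [13]. Then we rule them out under jet-equivalence.

\bigskip
\centerline{\bf Contacts and Comparison.}

\Head{Lemma 3.1} {\sl If $F$ is nowhere vacuous and $u$ has a contact at $x_0$, then the function $v$ in Definition 1.2 can be chosen $F$-superharmonic on a full neighborhood of $x_0$.}

\Head{Proof} Choose a smooth $\psi$ with $\psi(x_0)=u(x_0)+\delta/2$ and $J^2_{x_0}\psi\notin F$. Near $x_0$ we have $J^2\psi\notin F$ and $u<\psi<u(x_0)+\delta$. There $\psi$ is $F$-superharmonic by positivity, and $\min\{v,\psi\}$ satisfies (A). A function touching $\min\{v,\psi\}$ from below either touches $\psi$ from below, or touches $v$ from below at a point where $v<\psi<u(x_0)+\delta$. In neither case is its jet in $\Int F$.\done

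\Head{Lemma 3.2} {\sl Let $u\in C(X)$. Assume that each $x_0$ has arbitrarily small open neighborhoods $\Omega\subset\subset X$ carrying a function $\vf\in C(\overline\Omega)$, smooth and strict on $\Omega$, with
$$
\vf(x_0)>u(x_0)\qquad\text{and}\qquad\vf<u\ \text{ on }\partial\Omega .
$$
(This follows from the quasi $C^\infty$ approximation of {\rm [13]}.) If $F$ is nowhere vacuous, or if these functions satisfy $\sup_\Omega\vf\le\sup_{\partial\Omega}\vf$, then $u$ is contact-free.}

\Head{Proof} Suppose $v$ and $\delta$ give a contact at $x_0$, and take $\Omega$ small. The upper semicontinuous function $\vf-v$ is positive at $x_0$ and negative on $\partial\Omega$. So it has a maximum $m>0$ at some $y\in\Omega$. Then $\vf-m$ touches $v$ from below at $y$, and its jet is in $\Int F$ by negativity. Thus $v$ is not $F$-superharmonic at $y$.

In the first case this is impossible once $v$ is chosen as in Lemma 3.1. In the second case $v(y)<\vf(y)\le\sup_{\partial\Omega}u<u(x_0)+\delta$ for small $\Omega$, which contradicts (B).\done

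\Head{Proof of Theorem 1.3(b)} Part (a) gives (ii) $\Rightarrow$ (i).

Assume (i), and suppose a continuous strict $u$ has a contact $(v,\delta)$ at the origin of a chart. Choose $\e>0$ and a ball $B=\{|x|<R\}$ so small that $v$ is defined and $u'\equiv u-\e|x|^2$ is strict near $\overline B$, and $u<u(0)+\delta/2$ on $\overline B$. By (i) there is a smooth strict $w$ near $\overline B$ with
$$
u'\ <\ w\ <\ u'+\min\{\delta/2,\ \e R^2\}.
$$
Then $w-v$ is positive at $0$ and negative on $\partial B$. As in Lemma 3.2, $v$ is not $F$-superharmonic at a maximum point $y$ of $w-v$. But $v(y)<w(y)<u(0)+\delta$, contradicting (B). This proves (ii).

If (iii) fails, then $u-v$ has a maximum $m>0$ at a point of $\Omega$, and the strict function $u-m$ has a contact there. Hence (ii) $\Rightarrow$ (iii).

Finally, let $F$ be nowhere vacuous, and let a continuous strict $u$ have a contact at $0$. Take $v$ from Lemma 3.1. For small $R$ and $\e$, the function $u+\e(R^2-|x|^2)$ is strict on $B$. It is $\le v$ on $\partial B$ and $>v$ at $0$. Hence (iii) $\Rightarrow$ (ii).\done

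\bigskip
\centerline{\bf Jet-Equivalence.}
\medskip

The next argument is the proof of local weak comparison in [11, Thm.~10.1]. We give it in full because (B) supplies the inequality for $v$ only near one point of its graph.

\Head{Proposition 3.3} {\sl If $F$ is locally affinely jet-equivalent to a constant coefficient subequation, then every real-valued strict function is contact-free.}

\Head{Proof} Suppose $u$ has a contact $(v,\delta)$ at $0$. After subtracting a small multiple of $|x|^2$ from $u$, we may assume that on a closed ball about $0$ the function $u$ is strict with constant $c$, and $u<v$ except at $0$. Let $(x,y)=(x_\alpha,y_\alpha)$ maximize
$$
u(x)-v(y)-\tfrac\alpha2|x-y|^2
$$
over pairs of points of this ball. As $\alpha\to\infty$, we have $x,y\to0$ and $\alpha|x-y|^2\to0$ by [3, Lemma 3.1]. The maximum is non-negative, so $v(y)\le u(x)$. By upper semicontinuity of $u$, we get $v(y)<u(0)+\delta$ for large $\alpha$.

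Put $p=\alpha(x-y)$. The Theorem on Sums [3, Thm.~3.2] provides symmetric matrices $A,B$ with
$$
\langle A\xi,\xi\rangle-\langle B\eta,\eta\rangle\ \le\ 3\alpha|\xi-\eta|^2\qquad\text{for all }\xi,\eta, \eqno{(3.1)}
$$
such that $J'\equiv(u(x),p,A)$ is a limit of upper test jets of $u$ at points tending to $x$, and $J''\equiv(v(y),p,B)$ is a limit of lower test jets of $v$ at points tending to $y$. Since $F$ is closed, $F_x$ contains the $c$-ball about $J'$. Since $\Int F$ is open, (B) gives $J''\notin(\Int F)_y$. Consequently $\Phi_y(J'')\notin\Int{\bf F}$, while ${\bf F}$ contains a ball about $\Phi_x(J')$ whose radius $c'>0$ is independent of $\alpha$.

Taking $\xi=Q(x)^tz$ and $\eta=Q(y)^tz$ in (3.1) gives
$$
Q(y)BQ(y)^t\ \geq\ Q(x)AQ(x)^t-3\alpha\|Q(x)-Q(y)\|^2I .
$$
The last term is $O(\alpha|x-y|^2)$, and so are $(k(x)-k(y))p$ and $(L_x-L_y)(p)$. Also $J(x)-J(y)\to0$. Therefore
$$
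\Phi_y(J'')\ =\ \Phi_x(J')+o(1)+\bigl(v(y)-u(x),\,0,\,P\bigr)\qquad\text{with }P\geq0 .
$$
By positivity and negativity this lies in $\Int{\bf F}$ for large $\alpha$, a contradiction.\done

\Head{Proof of Theorem 1.4} For $m\geq0$ the function $u-m$ is strict, and so it is contact-free by Proposition 3.3. Apply Theorem 2.4.\done

\Head{Proof of Theorem 1.5} Let $u$ be $F$-subharmonic, and let $\psi$ be the given smooth strict function. Since $F$ is reduced, we may add constants to $\psi$. In case (a), arrange $\psi\geq u$ and set
$$
u_j\ \equiv\ \max\bigl\{(1-\tfrac1j)u+\tfrac1j\psi,\ \psi-j\bigr\},\qquad j\geq2 .
$$
In case (b), arrange $\psi\geq0$. As in [12], choose a smooth convex $\theta$ with $\theta'>0$, growing so fast that $\theta(\psi)-\psi-u\to\infty$ at infinity. Since $F$ is a reduced cone, $\theta(\psi)$ is strict. Set
$$
u_j\ \equiv\ \max\bigl\{u+\tfrac1j\psi,\ \theta(\psi)-j\bigr\}.
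$$
The test jets of the first entry lie in $(1-\frac1j)F+\frac1jJ^2\psi$ in case (a), and in $F+\frac1jJ^2\psi$ in case (b). By convexity this entry is strict. So in both cases $u_j$ is strict, locally bounded and continuous outside a compact set, and $u_j\downarrow u$.

Choose continuous functions $f_{j,k}>u_j$ which decrease to $u_j$ as $k\to\infty$. Then $f_k\equiv\min_{j\le k}f_{j,k}$ satisfies $f_k>u_k$ and $f_k\downarrow u$. Theorem 1.4 gives, inductively, smooth strict functions $w_k$ with $u_k<w_k<f_k$ and $w_k<w_{k-1}$. These decrease to $u$.\done

\Sec{4. Rounding the Maximum of Two Functions.}

The jet of a regularized maximum is essentially a convex combination of the given jets plus a positive term. For convex subequations that term can be discarded. Here we use Sard's theorem to ensure that it is large wherever it is needed.

\Head{Proof of Lemma 2.1} Choose a regular value $c\in(0,\e)$ of $\vf-v$, and set $\ell\equiv\vf-c-v$ on $Y$. The function $\vf-c$ is admissible by negativity. Fix $\chi\in C^\infty(\R)$ with
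$$
\chi(\sigma)=0\ \text{ for }\sigma\le-1,\qquad\chi(\sigma)=\sigma\ \text{ for }\sigma\geq1,\qquad\chi''>0\ \text{ on }(-1,1).
$$
(Integrate an even bump function of mass one twice.) Then $\sigma^+\le\chi(\sigma)\le(\sigma+1)^+$. For $0<\tau<c$ define
$$
w_\tau\ \equiv\ v+\tau\chi(\ell/\tau)\qquad\text{on }Y.
$$
We have $\ell^+\le w_\tau-v\le(\vf-v)^+$. This gives the required inequalities, and shows that $w_\tau=v$ on $Y\setminus K$. Since $K$ is compact, $w_\tau$ extends smoothly to $X$ as $v$ outside $K$.

It remains to show that $w_\tau$ is admissible for small $\tau$. Where $|\ell|\geq\tau$, its jet is that of $v$ or of $\vf-c$, and so lies in the set $G$ of (2.1). Suppose there are $\tau_k\to0$ and points $x_k$ with
$$
\sigma_k\equiv\ell(x_k)/\tau_k\in(-1,1)\qquad\text{and}\qquad J^2_{x_k}w_{\tau_k}\notin G .
$$
These points lie in $K$. Passing to a subsequence, $x_k\to x\in K$ and $\sigma_k\to\sigma\in[-1,1]$. Then $\ell(x)=0$. Hence the jets $J_0\equiv J^2_xv$ and $J_1\equiv J_x^2(\vf-c)$ in $G$ have the same value. Their gradients differ by $\nu\equiv D\ell(x)$, which is non-zero because $c$ is a regular value.

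In coordinates near $x$, with $\nu_k\equiv D\ell(x_k)$, we compute
$$
J^2_{x_k}w_{\tau_k}\ =\ J^{(k)}+s_k\,\nu_k\otimes\nu_k,\qquad s_k\equiv\chi''(\sigma_k)/\tau_k\ \geq\ 0, \eqno{(4.1)}
$$
where
$$
J^{(k)}\ \equiv\ \bigl(v+\tau_k\chi(\sigma_k),\ Dv+\chi'(\sigma_k)D\ell,\ D^2v+\chi'(\sigma_k)D^2\ell\bigr)(x_k).
$$
With $t\equiv\chi'(\sigma)$, these jets converge to $J_t\equiv(1-t)J_0+tJ_1$.

If $\sigma=\pm1$, then $t\in\{0,1\}$ and $J_t\in G$. In this case put $s=0$. If $|\sigma|<1$, then $s_k\to\infty$, and tangential convexity gives $s\geq0$ with $J_t+s\,\nu\otimes\nu\in G$. In either case, for large $k$ we have $s_k\geq s$, and $J^{(k)}+s\,\nu_k\otimes\nu_k\in G$ because $G$ is open. By positivity the jet (4.1) lies in $G$, a contradiction.\done

\Head{Note 4.1} If two quadratic forms $A,B$ agree on $W=\ker\nu$, then for each $\e>0$ the Cauchy--Schwarz inequality gives $A+s\,\nu\otimes\nu\geq B-\e I$ for large $s$. So a constant coefficient subequation involving only the hessian is tangentially convex if and only if $\{B|_W:B\in\Int F\}$ is convex for every hyperplane $W$. In the proof above, $W$ is the tangent space to the corner $\{\ell=0\}$. On $\R^2$ these sets are intervals, and so Theorem 1.4 applies to {\sl every} such subequation in the plane.

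\Sec{5. Eigenvalue Subequations -- A Complete Answer.}

In this section we prove Theorem 1.6. Put $d=\dim_\R\K$ and $N=dn$, and let $I$ denote the metric. The set $\Gamma_\infty$ is open, symmetric, and preserved by increasing any coordinate. Adding a positive multiple of $e=(1,\dots,1)$ carries $\overline\Gamma$ into $\Gamma$, and so $\Int F_\Gamma$ is given by $\la(H)\in\Gamma$.

Recall the interlacing inequalities for a hermitian form $H$ and a $\K$-hyperplane $W$:
$$
\la_i(H)\ \le\ \la_i(H|_W)\ \le\ \la_{i+1}(H),\qquad 1\le i\le n-1. \eqno{(5.1)}
$$
Given a covector $\nu\ne0$, let $W_\nu$ be the $\K$-hyperplane contained in $\ker\nu$. The form $(\nu\otimes\nu)_\K$ has kernel $W_\nu$, and its remaining eigenvalue is $|\nu|^2/d$.

\Head{Lemma 5.1} {\sl One has $\la(H+s(\nu\otimes\nu)_\K)\in\Gamma$ for some $s\geq0$ if and only if $\la(H|_{W_\nu})\in\Gamma_\infty$.}

\Head{Proof} Adding $s(\nu\otimes\nu)_\K$ does not change the restriction to $W_\nu$. So ``only if'' follows from the first inequality in (5.1). Conversely, choose $\e>0$ and $T$ with $(\la(H|_{W_\nu})-\e e,\,T)\in\Gamma$. For large $s$, Cauchy--Schwarz gives $H+s(\nu\otimes\nu)_\K\geq(H|_{W_\nu}-\e I)\oplus T$.\done

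\Head{Proof of Theorem 1.6} Assume (i). Then the hermitian forms on $W_\nu$ with eigenvalues in $\Gamma_\infty$ form a convex set (cf.\ [5]). Indeed, the sum of the $k$ largest eigenvalues is a convex function of the form, and the trace is linear. Hence $\la((1-t)A+tB)$ is majorized by $(1-t)\la(A)+t\la(B)$, and so is a convex combination of permutations of that vector. Lemma 5.1 now gives (ii).

A local $\K$-orthonormal frame puts $F_\Gamma$ in the form (1.2). Therefore (ii) implies (iii) by Theorem 1.4.

It remains to construct the two functions when $\Gamma_\infty$ is not convex. Their maximum is continuous and strict, so this also proves (iii) $\Rightarrow$ (i). Note that now $n\geq3$, since $\Gamma_\infty$ is an interval when $n=2$.

As $\Gamma_\infty$ is open, there are $\mu^0,\mu^1\in\Gamma_\infty$, $t\in(0,1)$ and $\delta>0$ such that
$$
\mu+4\delta e\notin\Gamma_\infty,\qquad\text{where }\ \mu\equiv(1-t)\mu^0+t\mu^1. \eqno{(5.2)}
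$$
By symmetry we may assume $\mu_1\le\dots\le\mu_{n-1}$. Choose $T$ with $(\mu^j,T)\in\Gamma$ for $j=0,1$. Fix a $\K$-orthonormal basis at $x_0$, and let $\nu$ be the unit covector dual to its last vector. Take smooth functions $\vf_0,\vf_1$ which at $x_0$ satisfy
$$
\vf_0=\vf_1=0,\qquad d\vf_0=0,\qquad d\vf_1=\nu,\qquad H(\vf_j)=\diag(\mu^j,T).
$$
Both are strict near $x_0$. We show that $u\equiv\max\{\vf_0,\vf_1\}$ cannot be approximated.

Choose coordinates $y=(y',y_N)$ centered at $x_0$, with differentials orthonormal at $x_0$, such that $y_N=\vf_1-\vf_0$. Put $\rho\equiv\frac12|y|^2$ and
$$
q\ \equiv\ (1-t)\vf_0+t\vf_1+\delta\rho-\tfrac L2y_N^2 .
$$
At $x_0$ we have $\Hess\rho=I$ and $H(q)=\diag(\mu+\delta e,\ T+\delta-L/d)$. Fix $L>0$ so large that the last entry is the smallest. For all small $R$, on the ball $B\equiv\{|y|\le2R\}$ we then have
$$
\Hess\rho\geq0\qquad\text{and}\qquad\la_{i+1}(H(q))\le\mu_i+2\delta\quad(1\le i\le n-1). \eqno{(5.3)}
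$$
Moreover,
$$
u-q\ =\ \max\{-ty_N,\ (1-t)y_N\}+\tfrac L2y_N^2-\delta\rho .
$$
For small $R$ this is $\geq0$ on the axis $\Lambda\equiv B\cap\{y'=0\}$. It is $\le0$ on the disk $D\equiv\{y_N=0,\ |y|\le R\}$, and it equals $-4a$ on the sphere $\partial D$, where $a\equiv\delta R^2/8$.

Let $\beta\geq0$ be a smooth, convex, non-decreasing function of $\rho$ which vanishes for $|y|\le R$ and is so large that $u-q+\beta>4a$ on $\partial B$. By (5.3), $\Hess\beta\geq0$.

Suppose that $w$ is $C^2$ and $F_\Gamma$-subharmonic near $B$, with $|w-u|<a$ on $B$. Morse functions are $C^2$-dense, so there is a smooth Morse function $g$ near $B$ such that, on $B$,
$$
|g-(u-q+\beta)|<a\qquad\text{and}\qquad\Hess(w-q+\beta)\le\Hess g+\delta I. \eqno{(5.4)}
$$
It follows that
$$
g<-3a\ \text{ on }\partial D,\qquad g>-a\ \text{ on }\Lambda,\qquad g<a\ \text{ on }D,\qquad g>3a\ \text{ on }\partial B .
$$
Pick regular values $a_-\in(-3a,-a)$ and $a_+\in(a,3a)$. The sets $M_\pm\equiv B\cap\{g\le a_\pm\}$ are compact subsets of $\Int B$.

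The sphere $\partial D$ generates $H_{N-2}(B\setminus\Lambda)\cong{\mathbb Z}$, and $\partial D\subset M_-\subset B\setminus\Lambda$. So its class in $H_{N-2}(M_-)$ is not zero. In $M_+$ it bounds $D$. Therefore $H_{N-1}(M_+,M_-)\neq0$. Up to homotopy, $M_+$ is obtained from $M_-$ by attaching one $k$-cell for each critical point of index $k$ in $M_+\setminus M_-$ [19, \S3]. Hence $g$ has a critical point $z\in B$ of index $N-1$.

At $z$, $\Hess g$ is negative on a real hyperplane, and thus on a $\K$-hyperplane $W$. By (5.4) and $\Hess\beta\ge0$, we have $H(w)|_W\le H(q)|_W+\delta I$ at $z$. Then (5.1) and (5.3) give
$$
\la_i(H(w))\ \le\ \la_i(H(q)|_W)+\delta\ \le\ \la_{i+1}(H(q))+\delta\ \le\ \mu_i+3\delta
$$
for $1\le i\le n-1$. Since $\la(H(w))+\delta e\in\Gamma$, we conclude that $\mu+4\delta e\in\Gamma_\infty$, contradicting (5.2). As $R$ was arbitrarily small, the proof is complete.\done

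\Head{Note 5.2} We verify Example 1.10. For the special Lagrangian equation, set $m=n-1$ and $c=\theta-\pi/2$. Then
$$
\Gamma_\infty\ =\ \Bigl\{\mu\in\R^m:\sum\arctan\mu_i>c\Bigr\}.
$$
For $m=1$ this is an interval, so let $m\geq2$. The set is all of $\R^m$ if $c\le-m\pi/2$. It is convex if $c\geq(m-2)\pi/2$, by a lemma of Yuan [25]. For $c$ strictly between these values, one can fix $\mu_3,\dots,\mu_m$ so that the slice is $\{\arctan\mu_1+\arctan\mu_2>c'\}$ with $-\pi<c'<0$. This slice is the non-convex side of a branch of a hyperbola. So $\Gamma_\infty$ is convex exactly when $|\theta|\geq(n-2)\pi/2$.

For $\Gamma=\{\la_k>0\}$, the set $\Gamma_\infty$ is an orthant if $k=1$ and is $\R^{n-1}$ if $k=n$. For $1<k<n$ it contains all permutations of $(-n,1,\dots,1)$ but not their average.

\Sec{6. An Example -- Failure for a Linear Subequation.}

Convexity alone does not imply Richberg approximation. The following example is in the spirit of the non-uniqueness examples for continuous vector fields in [4].

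Let $C\subset[0,1]$ be the middle thirds Cantor set. Let $\kappa$ be the Cantor function, extended by constants to $\R$. Set $a(x)\equiv\dist(x,C)^{1/4}$. The integral $T\equiv\int_0^1dx/a(x)$ is a constant multiple of $\sum_k2^k3^{-3k/4}$, and so it is finite. On $\R^2$ consider the linear subequation
$$
F:\qquad u_y-a(x)u_x\ \geq\ 0 .
$$

\Head{Proposition 6.1} {\sl The function $u(x,y)\equiv(T+1)\kappa(x)+y$ is continuous and strict. No smooth $F$-subharmonic function $w$ on $\R^2$ satisfies $|w-u|<1/2$.}

\Head{Proof} A test function $\vf$ for $u$ at $(x,y)$ has $\vf_y=1$ there. It also has $a(x)\vf_x=0$, because $a$ vanishes on $C$ and $\kappa$ is locally constant off $C$. Hence $u$ is strict.

Put $y(x)\equiv\int_x^1ds/a(s)$ for $0\le x\le1$. If $w$ is smooth and $F$-subharmonic, then $w(x,y(x))$ is absolutely continuous, with derivative $w_x-w_y/a\le0$ almost everywhere. Thus $w(1,0)\le w(0,T)$. On the other hand, $u(1,0)=u(0,T)+1$.\done

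\vskip.3in
\centerline{\Large References}
\medskip

\begin{list}{}{\setlength{\leftmargin}{.4in}\setlength{\labelwidth}{.3in}\setlength{\itemsep}{2pt}}

\item[{[1]}] Z. B\l ocki and S. Ko\l odziej, {\sl On regularization of plurisubharmonic functions on manifolds}, Proc. Amer. Math. Soc. {\bf 135} (2007), 2089--2093.

\item[{[2]}] L. Bungart, {\sl Piecewise smooth approximations to $q$-plurisubharmonic functions}, Pacific J. Math. {\bf 142} (1990), 227--244.

\item[{[3]}] M. G. Crandall, H. Ishii and P.-L. Lions, {\sl User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. {\bf 27} (1992), 1--67.

\item[{[4]}] M. G. Crandall and P.-L. Lions, {\sl Viscosity solutions of Hamilton--Jacobi equations}, Trans. Amer. Math. Soc. {\bf 277} (1983), 1--42.

\item[{[5]}] C. Davis, {\sl All convex invariant functions of hermitian matrices}, Arch. Math. {\bf 8} (1957), 276--278.

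\item[{[6]}] J.-P. Demailly, {\sl Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. {\bf 1} (1992), 361--409.

\item[{[7]}] K. Diederich and J. E. Forn\ae ss, {\sl Smoothing $q$-convex functions and vanishing theorems}, Invent. Math. {\bf 82} (1985), 291--305.

\item[{[8]}] J. E. Forn\ae ss, {\sl Plurisubharmonic functions on smooth domains}, Math. Scand. {\bf 53} (1983), 33--38.

\item[{[9]}] G. Gentili, A. Trusiani and L. Vezzoni, {\sl Continuous solutions to the quaternionic Monge--Amp\`ere equation on locally flat HKT manifolds}, ArXiv:2609.21528.

\item[{[10]}] R. E. Greene and H. Wu, {\sl $C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ec. Norm. Sup. {\bf 12} (1979), 47--84.

\item[{[11]}] F. R. Harvey and H. B. Lawson, Jr., {\sl Dirichlet duality and the nonlinear Dirichlet problem on Riemannian manifolds}, J. Diff. Geom. {\bf 88} (2011), 395--482.

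\item[{[12]}] F. R. Harvey, H. B. Lawson, Jr. and S. Pli\'s, {\sl Smooth approximation of plurisubharmonic functions on almost complex manifolds}, Math. Ann. {\bf 366} (2016), 929--940. ArXiv:1411.7137.

\item[{[13]}] ----------, {\sl The Richberg technique for subsolutions}, Comm. Anal. Geom. {\bf 28} (2020), 1787--1806. ArXiv:2005.04033.

\item[{[14]}] H. Ishii, {\sl Perron's method for Hamilton--Jacobi equations}, Duke Math. J. {\bf 55} (1987), 369--384.

\item[{[15]}] S. Ko\l odziej and N. C. Nguyen, {\sl Weak solutions of complex Hessian equations on compact Hermitian manifolds}, Compos. Math. {\bf 152} (2016), 2221--2248.

\item[{[16]}] N. V. Krylov, {\sl On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients}, Probab. Theory Related Fields {\bf 117} (2000), 1--16.

\item[{[17]}] ----------, {\sl To the theory of viscosity solutions for uniformly elliptic Isaacs equations}, J. Funct. Anal. {\bf 267} (2014), 4321--4340. ArXiv:1404.1629.

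\item[{[18]}] C. H. Lu and V.-D. Nguyen, {\sl Degenerate complex Hessian equations on compact K\"ahler manifolds}, Indiana Univ. Math. J. {\bf 64} (2015), 1721--1745. ArXiv:1402.5147.

\item[{[19]}] J. Milnor, {\sl Morse Theory}, Ann. of Math. Studies {\bf 51}, Princeton Univ. Press, 1963.

\item[{[20]}] N. Nadirashvili and S. Vl\u adu\c t, {\sl Singular viscosity solutions to fully nonlinear elliptic equations}, J. Math. Pures Appl. {\bf 89} (2008), 107--113.

\item[{[21]}] S. Pli\'s, {\sl The smoothing of $m$-subharmonic functions}, ArXiv:1312.1906.

\item[{[22]}] R. Richberg, {\sl Stetige streng pseudokonvexe Funktionen}, Math. Ann. {\bf 175} (1968), 257--286.

\item[{[23]}] Z. S\l odkowski, {\sl Pseudoconvex classes of functions. II. Affine pseudoconvex classes on $\R^N$}, Pacific J. Math. {\bf 141} (1990), 125--163.

\item[{[24]}] M. Verbitsky, {\sl Plurisubharmonic functions in calibrated geometry and $q$-convexity}, Math. Z. {\bf 264} (2010), 939--957.

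\item[{[25]}] Y. Yuan, {\sl Global solutions to special Lagrangian equations}, Proc. Amer. Math. Soc. {\bf 134} (2006), 1355--1358.

\end{list}

\end{document}
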